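\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tail}{\mathrm{Tail}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of weak Harnack inequalities]{A short proof of the weak Harnack inequalities for nonlocal double phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the weak Harnack inequalities of Fang and Zhang for minimizers of functionals modelled on
$$
\iint_{\R^n\times\R^n}\left(\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}+a(x,y)\frac{|u(x)-u(y)|^q}{|x-y|^{n+tq}}\right)dxdy.
$$
The minimizer is compared with a single competitor, its maximum with a cone, and the height of the cone is chosen by averaging in one variable. The argument needs no iteration, no Sobolev inequality, no covering lemma and no alternative between the two phases.
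\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

This paper concerns lower bounds for minimizers of the nonlocal double phase functional
\begin{equation}
\label{main}
\mathcal{F}(u;\Omega):=\iint_{\mathcal{C}_\Omega}\big[|u(x)-u(y)|^pK_{sp}(x,y)+a(x,y)|u(x)-u(y)|^qK_{tq}(x,y)\big]\,dxdy.
\end{equation}
Here $\Omega\subset\R^n$ is open and bounded, $\mathcal{C}_\Omega$ is the set of pairs $(x,y)$ with at least one point in $\Omega$, and
\begin{equation}
\label{sp}
0<s,t<1,\qquad 1<p\le q<\infty.
\end{equation}
The kernels are merely measurable. For some $\Lambda\ge1$ and all $x\ne y$ they obey\footnote{In the corresponding display of \cite{FZ24} the exponents are printed without $n$. The prototype and the proofs there, as well as the sequel \cite{FZ26}, use \eqref{k}.}
\begin{equation}
\label{k}
\Lambda^{-1}\le |x-y|^{n+sp}K_{sp}(x,y)\le\Lambda,\qquad \Lambda^{-1}\le |x-y|^{n+tq}K_{tq}(x,y)\le\Lambda.
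\end{equation}
The coefficient $a$ is measurable, symmetric and nonnegative, with
\begin{equation}
\label{a}
|a(x_1,y_1)-a(x_2,y_2)|\le[a]_\alpha(|x_1-x_2|+|y_1-y_2|)^\alpha
\end{equation}
on $\R^n\times\R^n$, where $\alpha\in[0,1]$ and
\begin{equation}
\label{gap}
\alpha<tq\le sp+\alpha.
\end{equation}
For $\alpha=0$, condition \eqref{a} just says that $a$ is bounded.

For the fractional $p$-Laplacian, the weak Harnack inequality is due to Di Castro, Kuusi and Palatucci \cite{DKP14}, who used a logarithmic estimate, iteration and a Krylov--Safonov covering. Cozzi \cite{Coz} worked instead with the interaction between $(u-k)_+$ and $(u-k)_-$ in the Caccioppoli inequality, a term exploited earlier by Caffarelli, Chan and Vasseur \cite{CCV11}. Later, Liao \cite{Liao24} observed that this term and a De Giorgi lemma give the exponent $p-1$, and also control the tail of $u_+$, without any covering.

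Nonlocal double phase equations were introduced by De Filippis and Palatucci \cite{DP19}, and Byun, Ok and Song \cite{BOS22} proved H\"older continuity when $s\le t$ and $tq\le sp+\alpha$. Fang and Zhang \cite[Theorems 1.1--1.3]{FZ24} then established three weak Harnack inequalities for \eqref{main}; the first was combined with upper estimates in \cite{FZ26}. Very recently, Fang, Weidner and Zhang \cite{FWZ26} showed that the full Harnack inequality can fail, and proved Harnack and weak Harnack estimates with a finer tail of Wolff type.

Our aim is a simpler proof of the three inequalities of \cite{FZ24}. The shortest earlier route that we know is the proof of \cite[Theorem 1.2]{FZ24}, which parallels \cite{Liao24}. It consists of a Caccioppoli inequality obtained by hole filling, a De Giorgi iteration based on the Sobolev embeddings of both phases, and a measure shrinking lemma proved separately in each phase. We replace all of this by one comparison. We lift $u$ up to a cone on the set $E$ where it lies below the cone, and keep only the energy gained on $E\times(\R^n\setminus E)$. For a well chosen height, nearby pairs of points show that $u$ lies on average a definite distance below the cone on $E$. The same energy gain then bounds the integral of $u$.

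The ingredients have precedents. Touching from below is the usual approach to nonlocal equations in nondivergence form; see Silvestre \cite{Sil06} and Ros-Oton and Serra \cite[Theorem 2.2]{RS19}. Here $E$ takes the place of the contact point, at which an operator with measurable kernels could not be evaluated. Truncation by a nonconstant barrier appears in the De Giorgi iteration of \cite{CCV11}. Prasad \cite{Pra26} uses barriers for parabolic equations with measurable kernels and $p>2$; they solve an auxiliary problem, and their positivity comes from a De Giorgi lemma. Our choice of the height is a form of the differential inequality of Ladyzhenskaya and Ural'tseva \cite[Chapter 2, Lemma 5.1]{LU68}, and other continuous substitutes for De Giorgi's iteration are found in \cite{Til06,APT22}. The estimate for nearby pairs is a variant of an inequality of Savin and Valdinoci; see \cite[Lemma 6.1]{DPV12}. Our contribution is to combine these ideas in a single step. None of these results is assumed below.

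To state the theorems, we recall the notation of \cite{FZ24}. For $\xi\ge0$ let
$$
h_r(\xi):=\frac{\xi^{p-1}}{r^{sp}}+a^-_r\frac{\xi^{q-1}}{r^{tq}},\qquad a^-_r:=\inf_{B_r(x_0)\times B_r(x_0)}a,
$$
and let
\begin{align*}
\Tail(u_-;x_0,r)&:=\int_{\R^n\setminus B_r(x_0)}\frac{u_-^{p-1}(y)}{|y-x_0|^{n+sp}}\,dy,\\
\Tail_a(u_-;x_0,r)&:=\sup_{x\in B_r(x_0)}\int_{\R^n\setminus B_r(x_0)}a(x,y)\frac{u_-^{q-1}(y)}{|y-x_0|^{n+tq}}\,dy.
\end{align*}
Both of our estimates have on the right-hand side the quantity
\begin{equation}
\label{L}
L:=\inf_{B_R(x_0)}u+h_{4R}^{-1}\big(\Tail(u_-;x_0,4R)+\Tail_a(u_-;x_0,4R)\big),
\end{equation}
read as $+\infty$ if a tail diverges. We write $\mathbf{data}:=(n,p,q,s,t,\Lambda,\alpha,[a]_\alpha)$.

\begin{theorem}
\label{Thm1}
Assume \eqref{sp}--\eqref{gap}. Let $u$ be a minimizer of \eqref{main} which is nonnegative in $B_{4R}(x_0)\subset\Omega$, where $R\le1$, and let $\osc_{B_{4R}(x_0)}u\le M<\infty$. Then there is $C=C(\mathbf{data},M)$ such that
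$$
\left(\fint_{B_r(x_0)}u^\epsilon\,dx\right)^\frac1\epsilon\le CL
\qquad\text{for all } 0<\epsilon\le p-1 \text{ and } R\le r\le4R.
$$
\end{theorem}

\begin{remark}
The choice $r=R$, $\epsilon=\min\{\frac12,p-1\}$ gives \cite[Theorem 1.1]{FZ24}, and $r=2R$, $\epsilon=p-1$ gives \cite[Theorem 1.2]{FZ24}. The constants there depend on $u$ through $\|u\|_{L^\infty(B_{4R})}$ if $sp\le n$, and through the Gagliardo seminorm $[u]_{W^{s,p}(B_{4R})}$ if $sp>n$. In the first case take $M=\|u\|_{L^\infty(B_{4R})}$. In the second, take $M=C(n,s,p)[u]_{W^{s,p}(B_{4R})}$, as permitted by $R\le1$ and the fractional Morrey inequality
$$
\osc_{B_r}u\le C(n,s,p)\,r^{s-\frac np}[u]_{W^{s,p}(B_r)}\qquad(sp>n);
$$
see \cite[Theorem 8.2]{DPV12}, applied to $u$ minus its mean and rescaled. This conversion of constants is our only use of an embedding theorem. The assumptions $s\le t$ and $\alpha>0$ of \cite{FZ24} are not needed; for $s>t$ see also \cite{FZ26,FWZ26}.
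\end{remark}

The second result controls the positive tails. It is \cite[Theorem 1.3]{FZ24}, now with a constant independent of $u$.

\begin{theorem}
\label{Thm2}
Assume \eqref{sp}--\eqref{gap} and $a\ge\lambda>0$. Let $u$ be a minimizer of \eqref{main} which is nonnegative in $B_{4R}(x_0)\subset\Omega$, where $R\le1$. Then there is $C=C(\mathbf{data},\lambda)$ such that
$$
\min\Big\{\Tail_p(u_+;x_0,2R),\ (a^-_{4R})^{-\frac1{q-1}}\Tail_q(u_+;x_0,2R)\Big\}\le CL,
$$
where
$$
\Tail_p(u_+;x_0,r):=\left(r^{sp}\int_{\R^n\setminus B_r(x_0)}\frac{u_+^{p-1}(y)}{|y-x_0|^{n+sp}}\,dy\right)^\frac1{p-1}
$$
and $\Tail_q$ is defined in the same way with $(t,q)$ in place of $(s,p)$.
\end{theorem}

We only use a competitor lying above $u$, so both theorems hold for superminimizers. Since we compare with a cone rather than a constant, the proof does not apply as it stands to De Giorgi classes. The boundedness results of \cite{FZ24} and the Wolff-type estimates of \cite{FWZ26} are neither used nor reproved.

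Section \ref{sec2} fixes notation and proves two calculus lemmas. The comparison with the cone is made in Section \ref{sec3}, and its height is chosen in Section \ref{sec4}. The theorems are deduced in Section \ref{sec5}.

\section{Preliminaries}
\label{sec2}

We put $\xi_\pm:=\max\{\pm\xi,0\}$ and $E^c:=\R^n\setminus E$. Infima and oscillations of $u$ are essential ones. The letters $c,C$ denote positive constants whose values may change between occurrences.

\begin{definition}
Let $\mathcal{A}(\Omega)$ be the set of measurable $u:\R^n\to\R$ with $u|_\Omega\in L^p(\Omega)$ and $\mathcal{F}(u;\Omega)<\infty$. A minimizer of \eqref{main} is a function $u\in\mathcal{A}(\Omega)$ such that $\mathcal{F}(u;\Omega)\le\mathcal{F}(v;\Omega)$ for all $v\in\mathcal{A}(\Omega)$ that agree with $u$ a.e.\ outside $\Omega$.
\end{definition}

From now on $x_0=0$, $B_r:=B_r(0)$, $h:=h_{4R}$ and $a^-:=a^-_{4R}$. Symmetrizing the kernels changes neither \eqref{main} nor \eqref{k}, so we take them symmetric. For $x\ne y$ set
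\begin{align*}
g_{xy}(\xi)&:=\xi^{p-1}K_{sp}(x,y)+a(x,y)\xi^{q-1}K_{tq}(x,y)&&(\xi\ge0),\\
G_{xy}(\xi)&:=|\xi|\,g_{xy}(|\xi|)&&(\xi\in\R).
\end{align*}
The integrand of \eqref{main} is then $G_{xy}(u(y)-u(x))$. The first lemma estimates the energy gained by one pair of points when one of the two values is raised by $w$.

\begin{lemma}
\label{lem2-1}
Write $g=g_{xy}$ and $G=G_{xy}$. For all $w\ge0$ and $d\in\R$,
$$
2^{-q}\,w\,g(w+d_+)\le G(w+d)-G(d)+2(q+1)\min\{w,d_-\}\,g(d_-).
$$
\end{lemma}

\begin{proof}
If $d\ge0$, then $G(w+d)-G(d)\ge w\,g(w+d)$ because $g$ is increasing.

If $-w/2\le d<0$, then $G(w+d)\ge G(w/2)\ge2^{-q}w\,g(w)$, while $G(d)=\min\{w,d_-\}g(d_-)$.

If $d<-w/2$, convexity gives $G(w+d)-G(d)\ge wG'(d)\ge-q\,w\,g(d_-)$. It remains to note that $2^{-q}g(w)\le g(w/2)\le g(d_-)$ and $w\le2\min\{w,d_-\}$.
\end{proof}

The second lemma will select the height of the cone.

\begin{lemma}
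\label{lem2-2}
Let $N>0$, and let $f\ge0$ be measurable on a ball $B$, with $|\{f<2\}|>0$. Then there is $k\in(2,3)$ such that $E:=\{x\in B:f(x)<k\}$ satisfies
$$
\frac{|E|}{|B|}\le C(N)\left(\fint_E(k-f)\,dx\right)^N.
$$
\end{lemma}

\begin{proof}
Let $\theta(k):=|\{f<k\}|/|B|$ and $m(k):=\fint_B(k-f)_+\,dx=\int_0^k\theta(l)\,dl$. On $[2,3]$ the function $m$ is Lipschitz, $m'=\theta$ a.e., and $0<m(2)\le m\le3$. Hence
$$
\int_2^3\theta\,m^{-\frac N{N+1}}\,dk=(N+1)\Big(m(3)^\frac1{N+1}-m(2)^\frac1{N+1}\Big)\le3(N+1).
$$
At some $k\in(2,3)$ the integrand is therefore at most $3(N+1)$. This is equivalent to $\theta\le(3N+3)^{N+1}(m/\theta)^N$, which is the claim.
\end{proof}

\section{Energy estimate}
\label{sec3}

In this section and the next, \eqref{sp}--\eqref{gap} hold and $u$ is a minimizer with $u\ge0$ in $B_{4R}\subset\Omega$. We fix positive numbers $\tau,\kappa$ such that
\begin{equation}
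\label{tau}
\tau>L\qquad\text{and}\qquad R^{\alpha-tq}\tau^{q-1}\le\kappa\,h(\tau).
\end{equation}
The constants in both sections depend only on $\mathbf{data}$ and $\kappa$.

For $k\in(2,3)$ define
$$
\psi(x):=\tau\Big(k-\frac{|x|}R\Big),\qquad E:=\{x\in B_{4R}:u(x)<\psi(x)\},\qquad w:=(\psi-u)\chi_E.
$$
Since $u\ge0$ in $B_{4R}$, we have $E\subset B_{3R}$ and $0\le w\le3\tau$. For $x\in E$ put
$$
d(x,y):=u(y)-\psi(x),\qquad I(x):=\int_{E^c}g_{xy}\big(w(x)+d_+(x,y)\big)\,dy.
$$

\begin{lemma}
\label{lem3-1}
For every $k\in(2,3)$,
\begin{equation}
\label{energy}
\int_Ew(x)I(x)\,dx\le C\tau h(\tau)|E|.
\end{equation}
\end{lemma}

\begin{proof}
We begin with two integral bounds, valid for $x\in B_{3R}$. By \eqref{a}, we have $a(x,y)\le a^-+C\max\{R,|y|\}^\alpha$ for every $y\in\R^n$. Using \eqref{k}, $s,t<1$ and \eqref{tau}, we get
\begin{equation}
\label{near}
\int_{B_{4R}}G_{xy}\Big(\frac{\tau|x-y|}R\Big)\,dy\le C\Big(\frac{\tau^p}{R^{sp}}+(a^-+R^\alpha)\frac{\tau^q}{R^{tq}}\Big)\le C\tau h(\tau).
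\end{equation}
For $y\notin B_{4R}$ we have $|x-y|\ge|y|/4$. The two tails in \eqref{L} add up to at most $h(\tau)$, because $\tau>L$. Since $\alpha<tq$, it follows that
\begin{equation}
\label{far}
\int_{B_{4R}^c}g_{xy}\big(3\tau+u_-(y)\big)\,dy\le C\Big(\frac{\tau^{p-1}}{R^{sp}}+(a^-+R^\alpha)\frac{\tau^{q-1}}{R^{tq}}+h(\tau)\Big)\le Ch(\tau).
\end{equation}

The competitor is $v:=u+w$. It equals $\max\{u,\psi\}$ in $B_{4R}$ and equals $u$ outside $E$. For $x\in E$, the quantity $|v(x)-v(y)|$ exceeds $|u(x)-u(y)|$ by at most $\tau|x-y|/R$ if $y\in B_{4R}$, and by at most $3\tau$ otherwise. Thus $v\in\mathcal{A}(\Omega)$ by \eqref{near} and \eqref{far}.

For $x\in E$ and $y\in E^c$ we have $v(y)-v(x)=d$ and $u(y)-u(x)=w+d$, where $w=w(x)$ and $d=d(x,y)$. In the inequality $\mathcal{F}(u;\Omega)\le\mathcal{F}(v;\Omega)$, the pairs in $E^c\times E^c$ cancel. Discarding the energy of $u$ on $E\times E$ and using \eqref{near}, we obtain
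\begin{equation}
\label{min}
\begin{aligned}
2\int_E\int_{E^c}\big[G_{xy}(w+d)-G_{xy}(d)\big]\,dydx&\le\int_E\int_EG_{xy}\big(\psi(y)-\psi(x)\big)\,dydx\\
&\le C\tau h(\tau)|E|.
\end{aligned}
\end{equation}

If $y\in B_{4R}\setminus E$, then $u(y)\ge\psi(y)$, so $d_-\le\tau|x-y|/R$. If $y\notin B_{4R}$, then $d_-\le3\tau+u_-(y)$. Consequently,
$$
\min\{w,d_-\}\,g_{xy}(d_-)\le
\begin{cases}
G_{xy}(\tau|x-y|/R),&y\in B_{4R}\setminus E,\\[1mm]
3\tau\,g_{xy}(3\tau+u_-(y)),&y\notin B_{4R}.
\end{cases}
$$
We now integrate the inequality of Lemma \ref{lem2-1} over $E\times E^c$. By \eqref{near}, \eqref{far} and \eqref{min}, the result is \eqref{energy}.
\end{proof}

\section{Towards weak Harnack inequalities: the height of the cone}
\label{sec4}

We next choose $k$ so that the mean of $w$ over $E$ is comparable to $\tau$. Then \eqref{energy} yields the bound that one would expect at a contact point.

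\begin{lemma}
\label{lem4-1}
Under \eqref{tau}, there is a point $z\in B_{3R}$ such that
\begin{equation}
\label{key}
\int_{\R^n}g_{zy}\big((u(y)-3\tau)_+\big)\,dy\le Ch(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Let $f(x):=u(x)/\tau+|x|/R$ on $B_{3R}$. Since $\tau>\inf_{B_R}u$, the set $\{f<2\}$ has positive measure. Put $\beta:=\min\{sp,tq\}$, and take $k$ from Lemma \ref{lem2-2} with $N=n(q+1)/\beta$. In the notation of Section \ref{sec3}, $E=\{f<k\}$ and $w=\tau(k-f)$ on $E$. Hence the numbers
$$
\rho:=\left(\frac{|E|}{|B_{3R}|}\right)^\frac1n\in(0,1],\qquad\sigma:=\fint_E\frac w\tau\,dx>0
$$
satisfy
\begin{equation}
\label{level}
\rho^\beta\le C\sigma^{q+1}.
\end{equation}

For $x\in E$ consider the ball $D:=(1-\rho)x+\rho B_{4R}$. It lies in $B_{4R}$ by convexity, its points are within distance $7\rho R$ of $x$, and
$$
|D\setminus E|\ge\rho^n\big(|B_{4R}|-|B_{3R}|\big)=c(\rho R)^n.
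$$
Restricting the integral $I(x)$ to $D\setminus E$, and then using $w\le3\tau$ and $p\le q$, we find
$$
I(x)\ge c\left(\frac{w(x)^{p-1}}{(\rho R)^{sp}}+a^-\frac{w(x)^{q-1}}{(\rho R)^{tq}}\right)\ge c\,\rho^{-\beta}\Big(\frac{w(x)}\tau\Big)^{q-1}h(\tau).
$$
We insert this in \eqref{energy}. With Jensen's inequality and \eqref{level}, it gives
$$
\sigma^q\le\fint_E\Big(\frac w\tau\Big)^qdx\le C\rho^\beta\le C\sigma^{q+1}.
$$
Therefore $\sigma\ge1/C$, that is, $\tau|E|\le C\int_Ew\,dx$. Now \eqref{energy} implies
$$
\int_EwI\,dx\le Ch(\tau)\int_Ew\,dx,
$$
so $I(z)\le Ch(\tau)$ for some $z\in E$. This proves \eqref{key}, because $d(z,y)\ge u(y)-3\tau$ for all $y$, and $(u-3\tau)_+$ vanishes on $E$.
\end{proof}

\section{Proof of weak Harnack inequalities}
\label{sec5}

Both theorems follow by restricting the integral in \eqref{key}. As $h(\xi)\ge(\xi/\tau)^{p-1}h(\tau)$ for $\xi\ge\tau$, we have
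\begin{equation}
\label{h}
\Big(\frac\xi\tau\Big)^{p-1}\le1+\frac{h(\xi)}{h(\tau)}\qquad\text{for all }\xi\ge0,\ \tau>0.
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{Thm1}.}
By H\"older's inequality it suffices to treat $\epsilon=p-1$ and $r=4R$. If $L\ge M$, then $u\le\inf_{B_R}u+M\le2L$ a.e.\ in $B_{4R}$, and we are done. Otherwise let $L<\tau<M$. From $R\le1$ and $tq\le sp+\alpha$ we get
$$
R^{\alpha-tq}\tau^{q-1}\le M^{q-p}R^{-sp}\tau^{p-1}\le4^{sp}M^{q-p}h(\tau).
$$
Thus \eqref{tau} holds with $\kappa=4^{sp}M^{q-p}$. Let $z$ be the point given by Lemma \ref{lem4-1}. For $y\in B_{4R}$ we have $g_{zy}(\xi)\ge cR^{-n}h(\xi)$, so \eqref{h} and \eqref{key} yield
$$
\fint_{B_{4R}}\Big(\frac{(u-3\tau)_+}\tau\Big)^{p-1}dy\le1+\frac1{h(\tau)}\fint_{B_{4R}}h\big((u-3\tau)_+\big)\,dy\le C.
$$
Hence $\fint_{B_{4R}}u^{p-1}\,dy\le C\tau^{p-1}$, and we let $\tau\downarrow L$. \hfill$\Box$

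\bigskip
\noindent\textbf{Proof of Theorem \ref{Thm2}.}
We may assume $L<\infty$. Since $R^\alpha\le1\le a^-/\lambda$, every $\tau>L$ satisfies \eqref{tau} with $\kappa=4^{tq}/\lambda$. Let $z$ be the point given by Lemma \ref{lem4-1}, and write $P:=\Tail_p(u_+;0,2R)$ and $Q:=\Tail_q(u_+;0,2R)$. For $y\notin B_{2R}$ we have $|z-y|\le3|y|$, $a(z,y)\ge\lambda$ and $u_+(y)\le(u(y)-3\tau)_++3\tau$. By \eqref{key} and $\lambda\le a^-$,
$$
\frac{P^{p-1}}{R^{sp}}+\lambda\frac{Q^{q-1}}{R^{tq}}\le Ch(\tau)+C\Big(\frac{\tau^{p-1}}{R^{sp}}+\lambda\frac{\tau^{q-1}}{R^{tq}}\Big)\le Ch(\tau).
$$
The number $\mu:=\min\{P,(a^-)^{-1/(q-1)}Q\}$ therefore satisfies
$$
h(\mu)\le\frac{P^{p-1}}{R^{sp}}+\frac{Q^{q-1}}{R^{tq}}\le C(\mathbf{data},\lambda)\,h(\tau).
$$
By \eqref{h} we conclude that $\mu\le C\tau$, and we let $\tau\downarrow L$. \hfill$\Box$

\end{document}
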